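\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\large ON THE DIRICHLET SPECTRUM OF CANTOR SETS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent\textit{For a set $K$ of real $m\times n$ matrices and arbitrary norms on $\R^m$ and $\R^n$, consider the Dirichlet spectrum
$$
\D(K)=\Bigl\{\limsup_{t\to\infty}t^n\psi_\Theta^m(t)\ \Big|\ \Theta\in K\Bigr\},
$$
where $\psi_\Theta$ is the irrationality measure function. Let $\Delta$ be the upper bound for it given by the geometry of numbers. We prove that
$$
\D(K)=[0,\Delta]
$$
if $m+n\geqslant3$ and $K$ is a product of missing digit Cantor sets with a common base. This was open even for the square of the middle third Cantor set and the maximum norm. The result extends to arbitrary weights. For vectors and linear forms it also extends to a class of rational self-similar sets that are not products.}
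\end{abstract}

\bigskip

We begin with the case of one number. For irrational $\xi$ let $\psi_\xi(t)$ be the least distance from $q\xi$ to an integer, $1\leqslant q\leqslant t$. The values of $\limsup_{t\to\infty}t\psi_\xi(t)$ form the classical Dirichlet spectrum. By a theorem of G.~Szekeres (\cite{Sz}, 1937) it lies in $\bigl[\frac{5+\sqrt5}{10},1\bigr]$. It has both isolated points and a whole segment ending at $1$, see B.~Divi\v s (\cite{Di}, 1972).

In higher dimensions the answer is simpler. Fix norms on $\R^m$ and $\R^n$, both denoted by $|\cdot|$. For a real $m\times n$ matrix $\Theta$ and a set $K$ of such matrices put
$$
\psi_\Theta(t)=\min_{\substack{\mathbf q\in\Z^n,\ 0<|\mathbf q|\leqslant t\\ \mathbf p\in\Z^m}}|\Theta\mathbf q-\mathbf p|,
\qquad
\lambda(\Theta)=\limsup_{t\to\infty}t^n\psi^m_\Theta(t),
\qquad
\D(K)=\lambda(K).
$$
Let $d=m+n$, and let $X$ be the space of lattices of covolume $1$ in $\R^d$. Denote by $\lambda_1(\Lambda)$ the first minimum of $\Lambda\in X$ in the norm $\max(|\mathbf x|,|\mathbf y|)$ on $\R^m\times\R^n$. Then always
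$$
\D(K)\subset[0,\Delta],\qquad\text{where}\quad \Delta=\max_X\lambda_1^d .
$$
For maximum norms $\Delta=1$.

R.~Akhunzhanov and D.~Shatskov (\cite{AS}, 2013) proved that the spectrum of all vectors of the Euclidean plane is $[0,\Delta]=[0,2/\sqrt3]$. J.~Schleischitz (\cite{S1,S2}, 2023) obtained the whole segment $[0,1]$ for vectors and for linear forms in the maximum norm. Many matrix cases were treated by M.~Hussain, J.~Schleischitz and B.~Ward (\cite{HSW}, 2024). Finally A.~Agin and B.~Weiss (\cite{AW}, 2024) showed that
$$
\D(\R^{m\times n})=[0,\Delta]\qquad\text{for all norms and all } d\geqslant3,
$$
and proved a weighted version. They move $\Theta$ continuously along rational affine subspaces, so connectedness is essential to their argument.

Here we consider sets $K$ which are, in general, totally disconnected.

\head{Definition.} For an integer $b\geqslant2$ and $W\subset\{0,\dots,b-1\}$ with $|W|\geqslant2$, let $C(b,W)$ be the set of numbers $\sum_{k\geqslant1}x_kb^{-k}$ with all $x_k\in W$. A {\it Cantor product} is a set of matrices of the form
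$$
K=\{(\theta_{ij})\mid \theta_{ij}\in C(b,W_{ij})\text{ for all }i,j\}.
$$
Delete one row or one column, and sum $\log|W_{ij}|/\log b$ over the remaining entries. We denote by $s(K)$ the largest sum obtained in this way. It is positive when $d\geqslant3$.

\medskip
For such sets the endpoints of the spectrum are understood. The value $\Delta$ is attained by the results of D.~Simmons and B.~Weiss (\cite{SW}, 2019). Totally irrational vectors with $\lambda=0$ were constructed by D.~Kleinbock, N.~Moshchevitin and B.~Weiss (\cite{KMW}, 2021).

The best result on intermediate values that we know is due to Schleischitz \cite[\S3.1]{S1}. It concerns $n=1$ and the maximum norm. If all digit sets contain $0$ and $1$, then
$$
\D(K)\cap[c/b,\,c]\ne\varnothing\qquad(0<c\leqslant1).
$$
For other digit sets the same holds with a smaller constant in place of $1/b$. He points out that his method does not give $\D(K)=[0,1]$. We prove this equality, for all $m,n$ with $d\geqslant 3$ and all norms.

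\head{Theorem 1.} {\it Let $d\geqslant3$ and let $K$ be a Cantor product. Then for arbitrary norms
$$
\D(K)=[0,\Delta].
$$
Moreover, let $c\in[0,\Delta]$ and let $V$ be an open set meeting $K$. The matrices $\Theta\in K\cap V$ which have $\lambda(\Theta)=c$, have algebraically independent entries and are not badly approximable form a set of packing dimension at least $s(K)$.}

\medskip
For example, if $C$ is the middle third Cantor set, then $\D(C\times C)$ is $[0,1]$ in the maximum norm and $[0,2/\sqrt3]$ in the Euclidean norm. When no digit is missing we recover the equality of Agin and Weiss. For vectors the product structure is not needed.

\head{Theorem 2.} {\it Let $m\geqslant2$ and let $K\subset\R^m$ be the attractor of finitely many maps
$$
\varphi(\mathbf x)=\mathbf x/b_\varphi+\mathbf y_\varphi,\qquad b_\varphi\in\Z,\quad |b_\varphi|\geqslant2,\quad \mathbf y_\varphi\in\Q^m.
$$
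Suppose that $K$ lies in no affine hyperplane. Regard its points either as columns or as rows. Then the conclusions of Theorem~1 hold, with some positive number in place of $s(K)$.}

\head{Remark.} In particular such a set contains Dirichlet improvable vectors which are neither singular nor badly approximable. For this class of attractors this answers \cite[Problem~1]{S1}. We do not treat general rational affine maps, or products of Cantor sets with different bases.

\head{Remark.} Theorem 2 is false for arbitrary real $\mathbf y_\varphi$. By a theorem of Y.~Cheung and N.~Chevallier \cite{CC}, the set $\mathrm{Sing}=\{\lambda=0\}\subset\R^m$ has Hausdorff dimension $m^2/(m+1)$. If the upper box dimension of $K$ is less than $m/(m+1)$, then $\mathrm{Sing}-K$ has Hausdorff dimension less than $m$. Hence $0\notin\D(K+\mathbf y)$ for almost all $\mathbf y$.

\medskip
Both theorems follow from a statement in which the successive peaks of a trajectory in $X$ are prescribed independently of each other.

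From now on the rows of $\Theta$ are numbered by $i\in\{1,\dots,m\}$ and its columns by $j\in\{m+1,\dots,d\}$. We identify $\Theta$ with the $d\times d$ matrix that has $\Theta$ as its upper right block and zeros elsewhere. We write $1$ for the identity matrix, $E_{kl}$ for the matrix units and $\e_k$ for the basis vectors, and we put $u(\Theta)=1+\Theta$. Fix positive weights $\omega=(\omega_1,\dots,\omega_d)$ with $\sum_{i\leqslant m}\omega_i=\sum_{j>m}\omega_j$, and let
$$
g_t=\diag(e^{\omega_1t},\dots,e^{\omega_mt},e^{-\omega_{m+1}t},\dots,e^{-\omega_dt}).
$$

\head{Definition.} A lattice $\Lambda\in X$ is {\it rational} if $q\Z^d\subset\eta\Lambda\subset\Z^d$ for some real $\eta>0$ and some positive integer $q$. We call $q$ a {\it level} of $\Lambda$. We fix a rational lattice $\Lambda_0$ and put $\Lambda_\Theta=u(\Theta)\Lambda_0$.

\head{Theorem 3.} {\it Let $d\geqslant3$, let $K$ be a Cantor product and let $V$ be an open set meeting $K$. Let $f:X\to[0,\infty)$ be continuous and tend to $0$ at infinity. Let $I_1,I_2,\dots$ be any non-empty open intervals contained in $[0,\max f]$.

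Then there is a compact set $\mathcal K\subset K\cap V$ of packing dimension at least $s(K)$ with the following property. Every $\Theta\in\mathcal K$ has algebraically independent entries, and for it there are $T_1<T_2<\dots\to\infty$ such that
$$
f(g_{T_k}\Lambda_\Theta)<\frac1k,\qquad
\max_{T_k\leqslant t\leqslant T_{k+1}}f(g_t\Lambda_\Theta)\in I_k\qquad(k\geqslant1).
$$}

\head{Remark.} Theorem 1 follows from Theorem 3. Take $\Lambda_0=\Z^d$, $\omega_i=1/m$, $\omega_j=1/n$ and $f=\lambda_1^d$. Fix $\varepsilon>0$. For large $t$, the inequality $\lambda_1(g_t\Lambda_\Theta)\leqslant\varepsilon$ means that $\psi_\Theta(Q)\leqslant\varepsilon e^{-t/m}$ for $Q=\varepsilon e^{t/n}$. This is the same as $Q^n\psi^m_\Theta(Q)\leqslant\varepsilon^d$. Hence
\begin{equation}\label{dani}
\lambda(\Theta)=\limsup_{t\to\infty}f(g_t\Lambda_\Theta),
\end{equation}
and the two lower limits agree as well. Take $I_k=(c-\frac1k,c+\frac1k)\cap(0,\Delta)$. Then for $\Theta\in\mathcal K$ the upper limit is $c$ and the lower limit is $0$. The latter means that $\Theta$ is not badly approximable.

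\head{Remark.} Theorem 2 also follows from Theorem 3. The affine hull of the fixed points of the maps $\varphi$ is invariant under these maps. So it contains $K$ and equals $\R^m$. Choose $\varphi_0,\dots,\varphi_m$ with affinely independent fixed points. Let $\chi_i$ be a composition of $\varphi_0^{2N},\dots,\varphi_m^{2N}$ in which $\varphi_i^{2N}$ is applied last. All $\chi_i$ have the same ratio $1/b$, where $b\geqslant2$ is an integer.

The fixed point $\mathbf z_i$ of $\chi_i$ is rational and lies in $\varphi_i^{2N}(K)$. Therefore $\mathbf z_0,\dots,\mathbf z_m$ are affinely independent for large $N$. Composing the $\chi_i$, we see that $K$ contains all points
$$
\mathbf z_0+(b-1)\sum_{k\geqslant1}b^{-k}(\mathbf z_{i_k}-\mathbf z_0),\qquad i_k\in\{0,\dots,m\}.
$$
Allow only $i_k\in\{0,i\}$ when $k\equiv i\pmod m$, $1\leqslant i\leqslant m$. This gives a subset $\mathbf z+YK'$ of $K$, where $\mathbf z\in\Q^m$, $Y\in \mathrm{GL}_m(\Q)$ and $K'=C(b^m,\{0,1\})^m$. After applying a suitable composition of the maps $\varphi$, we may assume that this subset lies in $V$.

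Let $\ell$ be the positive multiple of $\diag(Y,1)$ with $|\det\ell|=1$. With the weights of the previous remark it commutes with $g_t$. So
$$
g_tu(\mathbf z+Y\mathbf x)\Z^d=\ell g_tu(\mathbf x)\Lambda_0,\qquad \Lambda_0=\ell^{-1}u(\mathbf z)\Z^d .
$$
The lattice $\Lambda_0$ is rational. It remains to apply Theorem~3 to $K'$ and $f(\Lambda)=\lambda_1^d(\ell\Lambda)$, and to use \eqref{dani}. For rows take $\diag(1,(Y^{\top})^{-1})$ instead of $\diag(Y,1)$.

\head{Remark.} An induction over rational points with a prescribed interval at each step is the scheme of \cite{AS}; constructions of this type go back to A.~Khintchine \cite{Kh}. The uniform divergence behind Lemma~1 is used in the same way in \cite{AW}. Sums of unit fractions whose denominators divide each other are used in \cite{S1}. Identity \eqref{fold} below is a matrix form of the folding lemma for continued fractions \cite{MF,PS}, which Y.~Bugeaud \cite{Bu} applied to the Cantor set.

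The new point is that we apply the intermediate value theorem on a group of diagonal matrices, and not on $K$. Digits can realize only a discrete subset of this group (Lemma~4). Repeated folding carries any element close to that subset, without creating new peaks on the trajectory (Lemma~5).

\head{Proof of Theorem 3.}

Let $\Lambda^*$ denote the dual lattice and let $J(\mathbf x,\mathbf y)=(-\mathbf y,\mathbf x)$. The homeomorphism $\Lambda\mapsto J\Lambda^*$ of $X$ takes $g_tu(\Theta)\Lambda_0$ to $g_t'u(\Theta^\top)J\Lambda_0^*$, where $g'_t$ has the two groups of weights interchanged. Thus the theorems for $(m,n)$ and $(n,m)$ are equivalent, and {\it we assume that $n\geqslant2$}.

By Mahler's compactness criterion, $f(\Lambda)$ is as small as we wish once $\Lambda$ or $\Lambda^*$ has a sufficiently short non-zero vector. Put
$$
F_T(\Theta)=\sup_{t\geqslant T}f(g_t\Lambda_\Theta),\qquad
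\Phi(\Lambda)=\sup_{t\in\R}f(g_t\Lambda).
$$

A rational lattice and its dual both contain dilates of $\Z^d$. A lattice of level $q$ is preserved by every matrix of $\mathrm{SL}_d(\Z)$ congruent to $1$ modulo $q$. If $\Theta$ is rational, then so is $\Lambda_\Theta$.

\head{Lemma 1.} {\it
{\rm(a)} Suppose that $\Lambda$ and $\Lambda^*$ have non-zero points on every coordinate axis. Let $k\ne l$. Then $\Phi(a(1+xE_{kl})\Lambda)$ is attained, and it is jointly continuous in $x\in\R$ and in the positive diagonal matrix $a$ of determinant $1$. If $\{a_\tau\}$ is a non-trivial one-parameter group of such matrices, different from $\{g_t\}$, then $\Phi(a_\tau\Lambda)\to0$ as $\tau\to\infty$.

{\rm(b)} Let $\Theta$ be rational. Then $F_T(\Theta)\to0$ as $T\to\infty$. The restriction of $F_T$ to a line $\{\Theta+xR\}$ is continuous for every rational $R$ of rank one. So is its restriction to the matrices that share a given row, or a given column, with $\Theta$.}

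\head{Proof.} (a) Take an index $p\notin\{k,l\}$. The matrix $1+xE_{kl}$ and its inverse transpose fix $\e_p$. So $g_ta(1+xE_{kl})\Lambda$ and its dual contain fixed multiples of $y\e_p$ and $y^{-1}\e_p$ respectively, where $y$ is the $p$-th diagonal entry of $g_ta$. Hence $f$ of this lattice tends to $0$ as $|t|\to\infty$, locally uniformly in $(a,x)$. This proves the first claim. As $\tau\to\infty$, the least diagonal entry of $g_ta_\tau$ tends to $0$ uniformly in $t$. This proves the second.

(b) Since $n\geqslant2$, the lattice $\Lambda_\Theta$ contains a vector $(\mathbf 0,\mathbf y)\ne\mathbf 0$ which is annihilated by $R$. This vector lies in all the lattices $\Lambda_{\Theta+xR}$ and is contracted by $g_t$. If the $j$-th column is fixed, a multiple of $\e_j$ plays the same role. If the $i$-th row is fixed, a fixed multiple of $\e_i$ lies in all the dual lattices and is contracted by $g_t^{-1}$. In each case $f(g_t\Lambda_{\Theta'})\to0$ as $t\to+\infty$, uniformly over the matrices $\Theta'$ in question. $\square$

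\head{Definition.} Let $K_\Q$ be the set of rational points of $K$. A point of $K$ is {\it terminal} if each entry $\theta_{ij}$ has an expansion with digits in $W_{ij}$ that are eventually equal to $\min W_{ij}$. A pair $\alpha=(i,j)$ with $i\leqslant m<j$ is called a {\it position}. We put $\delta_\alpha=\max W_\alpha-\min W_\alpha$.

\head{Remark.} Terminal points are rational and dense in $K$. Suppose that we add to each entry $\theta_\alpha$ of a terminal point a number $\delta_\alpha x_\alpha$, where $x_\alpha\in C(b,\{0,1\})$ is sufficiently small. Then the result lies in $K$. In Lemmas 4--6 this is how we obtain new points of $K$.

\head{Definition.} A set $U\subset K_\Q$ is {\it admissible} if, for each $\Theta\in U$ and each rational $R$ of rank one, all points $\Theta+xR\in K_\Q$ with sufficiently small $|x|$ belong to $U$. It is {\it weakly admissible} if this holds for the matrices $R=E_\alpha$.

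\medskip
By Lemma 1(b), the set $\{\Theta\in K_\Q\cap\Omega\mid F_T(\Theta)\in I\}$ is admissible for any open set of matrices $\Omega$ and any open $I\subset\R$.

\head{Lemma 2.} {\it A non-empty weakly admissible set $U$ contains a terminal point. No non-zero polynomial in the entries vanishes on all of $U$.}

\head{Proof.} For the first claim, change the far digits of one entry at a time. For the second, note that each coordinate line through a point of $U$ meets $U$ in an infinite set. So if a polynomial vanishes on $U$, then so do its first partial derivatives. By induction all its derivatives vanish on $U$, and it is zero. $\square$

\medskip
We turn to the construction. Shrinking the intervals, we may assume that $c_k=\inf I_k>0$. Let $P_1,P_2,\dots$ be all non-zero integer polynomials in $mn$ variables, and let $s=s(K)$. Distances between matrices are taken in the maximum norm.

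We shall build non-empty finite families $\mathcal B_1,\mathcal B_2,\dots$ of disjoint closed balls in $V$. A ball $B\in\mathcal B_k$ has radius at most $1/k$ and centre $\Theta_B\in K_\Q$, and it carries a number $T_B\geqslant k$. We require the following for every $k$.

\begin{enumerate}
\item[1)] If $B\in\mathcal B_k$, then $F_{T_B}(\Theta_B)<c_k$, and $f(g_{T_B}\Lambda_\Theta)<1/k$ for all $\Theta\in B$.
\item[2)] Each $B'\in\mathcal B_{k+1}$ lies in some $B\in\mathcal B_k$ with $T_B<T_{B'}$, and
$$\max_{T_B\leqslant t\leqslant T_{B'}}f(g_t\Lambda_\Theta)\in I_k\qquad\text{for all }\Theta\in B'.$$
\item[3)] $P_k$ has no zeros in the balls of $\mathcal B_{k+1}$.
\item[4)] For each $B\in\mathcal B_k$ there is $\rho\in(0,1/k)$ such that $B$ contains at least $\rho^{-s+1/k}$ balls of $\mathcal B_{k+1}$ at mutual distances at least $\rho$.
\end{enumerate}

\head{Base of the induction.} Take a point of $K_\Q\cap V$. By Lemma 1(b), property 1) holds for a large $T_B$ and a small ball $B$ around this point. Put $\mathcal B_1=\{B\}$.

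\head{Inductive step.} Suppose that $\mathcal B_k$ has been built. We need to perturb a rational point inside $K$ so that its trajectory acquires one more peak, of a given height. This is done in Lemma~7, which rests on Lemmas 3--6. Within these lemmas the index $k$ is unrelated to the number of the step.

\head{Definition.} For a position $\alpha=(i,j)$ we define four matrices of $\mathrm{SL}_d(\R)$. They differ from the identity only in the $2\times2$ block with indices $i,j$, where they are
$$
u_\alpha(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad
v_\alpha(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},
$$
$$
h_\alpha(x)=\begin{pmatrix}x&0\\0&1/x\end{pmatrix},\qquad
w_\alpha(x)=\begin{pmatrix}0&-1/x\\x&0\end{pmatrix}.
$$
Direct multiplication gives $w_\alpha(x)=w_\alpha(1)h_\alpha(x)$ and the folding identity
\begin{equation}\label{fold}
w_\alpha(N)\,u_\alpha(1/N)=u_\alpha(-1/N)\,v_\alpha(N).
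\end{equation}

\head{Remark.} The factor $v_\alpha(N)$ preserves a lattice of level $q$ when $N\in q\Z$. To find such $N$ we use a consequence of Euler's theorem: for every rational $y>0$,
\begin{equation}\label{euler}
(b^p-1)/y\in\Z[1/b]\quad\text{for infinitely many positive integers }p.
\end{equation}

\head{Definition.} We reduce the vector of weights by a subtractive algorithm. Choose an index $i\leqslant m$ with the largest weight among the rows, and an index $j>m$ with the largest weight among the columns. Subtract the smaller of these two weights from both. Repeat until all weights vanish.

The two sums of weights stay equal, and each operation turns one or two positive weights into zero. So the process stops after $r\geqslant2$ operations. We number the vectors obtained backwards:
$$
\omega=\omega^{(r)},\ \omega^{(r-1)},\ \dots,\ \omega^{(0)}=0.
$$
Let $\alpha_k=(i_k,j_k)$ be the position used in passing from $\omega^{(k)}$ to $\omega^{(k-1)}$. Let $\mu_k>0$ be the smaller and $\nu_k$ the larger of the numbers $\omega^{(k)}_{i_k},\omega^{(k)}_{j_k}$. We call $\alpha_1,\dots,\alpha_r$ the {\it chain}. Two positions are {\it adjacent} if they lie in one row or in one column.

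\head{Lemma 3.} {\it Every index $1,\dots,d$ occurs in the chain. An index of $\alpha_k$ at which $\omega^{(k)}$ equals $\mu_k$ does not occur in $\alpha_1,\dots,\alpha_{k-1}$; in particular the $\alpha_k$ are distinct. If $l<k$ and $\alpha_l$ is adjacent to $\alpha_k$, then $\nu_l<\nu_k$.}

\head{Proof.} Every weight eventually becomes zero, and an index of weight zero is never used again. This gives the first two claims. For the last one suppose that $i_l=i_k=i$; the other case is symmetric. Then $\omega_i^{(k-1)}\geqslant\omega_i^{(l)}>0$. Hence $\nu_k=\omega_i^{(k)}>\omega_{j_k}^{(k)}$. By the choice of $j_k$,
$$
\nu_l=\max\bigl(\omega_i^{(l)},\omega_{j_l}^{(l)}\bigr)\leqslant\max\bigl(\omega_i^{(k-1)},\omega_{j_k}^{(k)}\bigr)<\nu_k.\qquad\square
$$

\head{Definition.} Let $\alpha$ run over the chain and $x$ over the positive reals. Denote by $H$, $A$ and $A_b$ the groups generated by the matrices $w_\alpha(x)$, $h_\alpha(x)$ and $h_\alpha(b)$ respectively.

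\medskip
The group $H$ consists of monomial matrices. Conjugation by $w_\alpha(1)$ interchanges two entries of a diagonal matrix. So it multiplies an element of $A$ by some $h_\alpha(x)$, and an element of $A_b$ by a power of $h_\alpha(b)$. It follows that $A$ and $A_b$ are normal in $H$. The subgroup $A$ is open and of finite index in $H$, the group $H/A_b$ is compact, and $\dim A\geqslant2$. Lemma 1(a) applies to every lattice $\sigma\Lambda_\Theta$ with $\sigma\in H$ and $\Theta\in K_\Q$.

For positive $N_1,\dots,N_k$ define $\Pi_k$ and $D_k$ by
$$
\Pi_k(N_1,\dots,N_k)=w_{\alpha_1}(N_1)\cdots w_{\alpha_k}(N_k)=\Pi_k(1,\dots,1)\,D_k(N_1,\dots,N_k).
$$
Then $D_0=1$ and $D_k=w_{\alpha_k}(1)^{-1}D_{k-1}w_{\alpha_k}(1)\,h_{\alpha_k}(N_k)$. By induction, $D_k$ is a homomorphism from $(\R_{>0})^k$ to $A$. It maps $(b^\Z)^k$ onto the group generated by $h_{\alpha_1}(b),\dots,h_{\alpha_k}(b)$.

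If $D_{k-1}$ has entries $x,y$ at the indices $i_k,j_k$, then $D_k$ has entries $yN_k$, $x/N_k$ there. The other entries do not change. Also
$$
\nu_k-\omega^{(k-1)}_{j_k}=\omega^{(k)}_{i_k},\qquad \omega^{(k-1)}_{i_k}-\nu_k=-\omega^{(k)}_{j_k}.
$$
Let $g_t^{(k)}$ be defined like $g_t$, with the weights $\omega^{(k)}$. Another induction gives
\begin{equation}\label{flow}
D_k(e^{\nu_1t},\dots,e^{\nu_kt})=g_t^{(k)} .
\end{equation}
Finally, put $\sigma_0=\Pi_r(1/\delta_{\alpha_1},\dots,1/\delta_{\alpha_r})^{-1}$.

\head{Lemma 4.} {\it Let $\Theta$ be terminal and $\sigma\in A_b\sigma_0$. Let $I$ be an open interval such that $F_T(\Theta)<\inf I$ and $\Phi(\sigma\Lambda_\Theta)\in I$. Then every neighbourhood of $\Theta$ contains a point $\Theta'\in K_\Q$ with $F_T(\Theta')\in I$.}

\head{Proof.} Let $\Lambda=\Lambda_\Theta$ and let $q$ be a level of $\Lambda$. There are integers $l_k$ such that
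$$
\sigma=\Pi_r(b^{l_1}/\delta_{\alpha_1},\dots,b^{l_r}/\delta_{\alpha_r})^{-1}.
$$
Using \eqref{euler}, choose $p_1,\dots,p_r$ in turn so that the numbers $M_0=1$, $M_k=(b^{p_k}-1)/\delta_{\alpha_k}$ satisfy $M_k/(qM_{k-1})\in\Z[1/b]$. Then $M_k/(qM_l)\in\Z[1/b]$ whenever $0\leqslant l<k$. Put
$$
y_k=b^{l_k-p_k}M_k,\qquad \sigma'=\Pi_r(y_1,\dots,y_r)^{-1}.
$$
If all $p_k$ are large, then $\sigma'\sigma^{-1}\in A$ is close to $1$. So by Lemma 1(a) we may fix them in such a way that $\Phi(\sigma'\Lambda)\in I$.

By Dirichlet's theorem we can let $t\to\infty$ along a sequence on which all the numbers $\nu_kt/\log b$ tend to $0$ modulo $1$. All limits below are taken along this sequence. Let $\kappa_k$ be the integer nearest to $l_k-p_k+\nu_kt/\log b$, and put
$$
N_k=b^{\kappa_k}M_k=(y_k+o(1))e^{\nu_kt}.
$$
We have $\kappa_k\to\infty$. By Lemma 3, also $\kappa_k-\kappa_l\to\infty$ if $l<k$ and $\alpha_l$ is adjacent to $\alpha_k$. Hence for large $t$
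\begin{equation}\label{div}
N_k\in q\Z,\qquad N_k/N_l\in q\Z\quad\text{if } l<k\text{ and }\alpha_l\text{ is adjacent to }\alpha_k.
\end{equation}
Define
$$
S_k=\sum_{l\leqslant k}N_l^{-1}E_{\alpha_l},\qquad L_k=u(S_k)\Lambda,\qquad\Theta'=\Theta+S_r .
$$
Then $L_r=\Lambda_{\Theta'}$ and $\Theta'\to\Theta$. Since $1/N_k=\delta_{\alpha_k}\sum_{x=1}^\infty b^{-\kappa_k-xp_k}$, we have $\Theta'\in K_\Q$ for large $t$.

We first find the limit of $g_tL_r$. Let $\alpha_k=(i,j)$ and $S=S_{k-1}$. By Lemma 3, the $i$-th row or the $j$-th column of $S$ is zero. So $SE_{ji}S=0$, and
$$
u(S)^{-1}v_{\alpha_k}(N_k)u(S)=1+N_k(E_{ji}-SE_{ji}+E_{ji}S).
$$
Only the $i$-th row and the $j$-th column of $S$ enter the right-hand side. By \eqref{div} it is an integer matrix congruent to $1$ modulo $q$. Thus $v_{\alpha_k}(N_k)L_{k-1}=L_{k-1}$. Write $\Pi_k=\Pi_k(N_1,\dots,N_k)$. Identity \eqref{fold} now gives
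$$
\Pi_kL_k=\bigl(\Pi_{k-1}u_{\alpha_k}(-1/N_k)\Pi_{k-1}^{-1}\bigr)\,\Pi_{k-1}L_{k-1}.
$$
By \eqref{flow}, the matrix in brackets differs from $1$ by
$$
O\bigl(e^{(\omega_i^{(k-1)}+\omega_j^{(k-1)}-\nu_k)t}\bigr)=O(e^{-\mu_kt}).
$$
Therefore $\Pi_rL_r\to\Lambda$. Again by \eqref{flow}, $\Pi_rg_t^{-1}\to(\sigma')^{-1}$. We conclude that
\begin{equation}\label{peak}
g_tL_r\to\sigma'\Lambda .
\end{equation}

Next we show that no other peak has appeared. Let $\alpha_r=(i,j)$. Fix $\eta,\eta'>0$ with $\eta\Z^d\subset\Lambda$ and $\eta'\Z^d\subset\Lambda^*$.

Suppose that $\omega_i\geqslant\omega_j$. Then $N_r\asymp e^{\omega_it}$. The only non-zero entry in the $j$-th column of $S_r$ is $1/N_r$. By \eqref{div}, the $i$-th row of $N_rS_r$ is integral. Hence
$$
\eta(\e_j+\e_i/N_r)\in L_r,\qquad \eta'N_r\e_i\in L_r^*.
$$
So $g_\tau L_r$ has a non-zero vector of length $O(e^{-\omega_j\tau}+e^{\omega_i(\tau-t)})$, and its dual has one of length $O(e^{-\omega_i(\tau-t)})$.

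Suppose that $\omega_i<\omega_j$. Then $N_r\asymp e^{\omega_jt}$, and the roles of the row and the column are interchanged:
$$
\eta'(\e_i-\e_j/N_r)\in L_r^*,\qquad \eta N_r\e_j\in L_r.
$$
At time $\tau$ these vectors have lengths $O(e^{-\omega_i\tau}+e^{\omega_j(\tau-t)})$ and $O(e^{-\omega_j(\tau-t)})$.

In both cases there is $\tau_0>\max(T,0)$, independent of $t$, such that
$$
f(g_\tau L_r)<\inf I\qquad\text{for }\tau_0\leqslant\tau\leqslant t-\tau_0\text{ and for }\tau\geqslant t+\tau_0 .
$$
Enlarge $\tau_0$ so that $\Phi(\sigma'\Lambda)$ is attained at a time in $[-\tau_0,\tau_0]$. For large $t$ we have $f(g_\tau L_r)<\inf I$ also on $[T,\tau_0]$, because $\Theta'\to\Theta$. By \eqref{peak}, the maximum of $f(g_\tau L_r)$ over $|\tau-t|\leqslant\tau_0$ tends to $\Phi(\sigma'\Lambda)\in I$. So $F_T(\Theta')\in I$ for large $t$. $\square$

\medskip
The next lemma removes the restriction to one coset of $A_b$.

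\head{Lemma 5.} {\it Let $U$ be admissible and let $I\subset\R$ be open. Let $\Psi$ be either $\Phi$ or a continuous function on $X$. Suppose that $\Psi(\sigma\Lambda_\Theta)\in I$ for some $\sigma\in H$ and $\Theta\in U$. Then the same holds with a terminal $\Theta\in U$ and with $\sigma$ in any prescribed coset of $A_b$ in $H$.}

\head{Proof.} Let $\sigma\in H$, $\Theta\in K_\Q$, and let $\alpha$ be any position. The matrix $\sigma u_\alpha(x)\sigma^{-1}$ has the form $1+x'E_{kl}$ with $x'$ proportional to $x$. So by Lemma 1(a)
\begin{equation}\label{cont}
\Psi(a\sigma u_\alpha(x)\Lambda_\Theta)\quad\text{is continuous in }(a,x)\in A\times\R .
\end{equation}
In particular there is a compact neighbourhood $A_0$ of $1$ in $A$ such that $\Psi(A_0\sigma\Lambda_\Theta)\subset I$ for the given pair $\sigma,\Theta$. We keep $A_0$ fixed and define
$$
U(\sigma)=\{\Theta\in U\mid\Psi(A_0\sigma\Lambda_\Theta)\subset I\},\qquad
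\Sigma=\{\sigma\in H\mid U(\sigma)\neq\varnothing\}.
$$
The set $\Sigma$ is non-empty. By \eqref{cont} each $U(\sigma)$ is weakly admissible. So for $\sigma\in\Sigma$ it contains a terminal point, by Lemma~2.

Take $\sigma\in\Sigma$, a terminal $\Theta\in U(\sigma)$ and a level $q$ of $\Lambda_\Theta$. Let $\alpha$ belong to the chain and let $z\in\{1,b+1\}$. Choose $p\geqslant2$ with $(b^p-1)/(qz\delta_\alpha)\in\Z[1/b]$, and put
$$
N=\frac{b^\kappa(b^p-1)}{z\delta_\alpha},\qquad\Theta'=\Theta+N^{-1}E_\alpha .
$$
The number $1/(\delta_\alpha N)=z\sum_{x=1}^\infty b^{-\kappa-xp}$ has only the digits $0$ and $1$. So for large $\kappa$ we have $\Theta'\in U$ and $N\in q\Z$. By \eqref{fold},
$$
\sigma w_\alpha(N)\Lambda_{\Theta'}=\sigma u_\alpha(-1/N)\Lambda_\Theta .
$$
Together with \eqref{cont}, this shows that $\sigma w_\alpha(N)\in\Sigma$ for large $\kappa$.

Modulo $A_b$ the matrix $w_\alpha(N)$ equals $w_\alpha\bigl((1-b^{-p})/(z\delta_\alpha)\bigr)$, and $p$ can be arbitrarily large. Let $\overline\Sigma$ be the closure of the image of $\Sigma$ in $H/A_b$. We have shown that right multiplication by each of the elements
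$$
w_\alpha\Bigl(\frac1{\delta_\alpha}\Bigr),\qquad w_\alpha\Bigl(\frac1{(b+1)\delta_\alpha}\Bigr)
$$
maps $\overline\Sigma$ into itself.

The elements with this property form a closed subsemigroup of the compact group $H/A_b$, and hence a subgroup. This subgroup contains the quotient $h_\alpha(b+1)$ of the two elements above. Since $\log(b+1)/\log b$ is irrational, it contains all $h_\alpha(x)$. Then it contains all $w_\alpha(x)$, so it is the whole group. Thus $\overline\Sigma=H/A_b$.

Now let $\mathcal C$ be a coset of $A_b$. The set $A_0^{-1}\mathcal C$ is a union of cosets and has non-empty interior, so it meets $\Sigma$. That is, $a\sigma\in\mathcal C$ for some $a\in A_0$ and $\sigma\in\Sigma$. For a terminal $\Theta\in U(\sigma)$ we have $\Psi(a\sigma\Lambda_\Theta)\in I$. $\square$

\head{Lemma 6.} {\it If $U$ is non-empty and admissible, then the lattices $\sigma\Lambda_\Theta$ with $\sigma\in H$ and $\Theta\in U$ are dense in $X$.}

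\head{Proof.} Let $Z$ be the closure of this set of lattices. Apply Lemma 5 with $\Psi$ equal to the distance from a given point of $Z$. We find that
\begin{equation}\label{dense}
\text{the lattices }a\Lambda_\Theta\text{ with }a\in A_b\text{ and terminal }\Theta\in U\text{ are dense in }Z.
\end{equation}
The set $G=\{g\in \mathrm{SL}_d(\R)\mid gZ\subset Z\}$ is a closed semigroup containing $H$. It suffices to show that $G=\mathrm{SL}_d(\R)$.

Let $j\ne j'$ be column indices. By Lemma 3 the chain contains a position $\alpha=(i,j')$. Put $\beta=(i,j)$. Take a terminal $\Theta\in U$, a level $q$ of $\Lambda_\Theta$ and an integer $l$. Choose $p$ with $(b^p-1)/(q\delta_\alpha)\in\Z[1/b]$, and put
$$
N=\frac{b^\kappa(b^p-1)}{\delta_\alpha},\qquad\varepsilon=\delta_\beta b^{\,l-p-\kappa},\qquad
\Theta'=\Theta+N^{-1}E_\alpha+\varepsilon E_\beta .
$$
The difference $\Theta'-\Theta$ is $b^{-\kappa}$ times a fixed rational matrix with one non-zero row. So for large $\kappa$ we have $\Theta'\in U$ and $N\in q\Z$. By \eqref{fold}, $Z$ contains
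\begin{align*}
w_\alpha(N)\Lambda_{\Theta'}&=u_\alpha(-1/N)\,v_\alpha(N)u_\beta(\varepsilon)v_\alpha(-N)\,\Lambda_\Theta\\
&=u_\alpha(-1/N)\,(1+\varepsilon E_{ij}+\varepsilon NE_{j'j})\,\Lambda_\Theta .
\end{align*}
Let $\kappa\to\infty$ and then $p\to\infty$. We obtain $(1+yE_{j'j})\Lambda_\Theta\in Z$ for $y=b^l\delta_\beta/\delta_\alpha$.

This set of values of $y$ does not depend on $\Theta$. It is preserved under conjugation by $A_b$, which multiplies $E_{j'j}$ by powers of $b$. By \eqref{dense}, $1+yE_{j'j}\in G$ for all these $y$. Their finite sums are dense in $[0,\infty)$, and conjugation by $w_\alpha(1)^2$ changes the sign of $y$. Hence $1+\R E_{j'j}\subset G$ for any two distinct column indices.

Call two distinct indices $k,l$ linked if $G$ contains both $1+\R E_{kl}$ and $1+\R E_{lk}$. All column indices are linked to each other. Every row index $i$ occurs in some position $\alpha=(i,j')$ of the chain. Conjugating by $w_\alpha(1)$, we see that $i$ is linked to every column index $j\ne j'$. Such a $j$ exists because $n\geqslant2$. So the graph of linked pairs is connected.

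For distinct $k,l,p$ the commutator of $1+xE_{kl}$ and $1+yE_{lp}$ is $1+xyE_{kp}$. Hence the graph is complete. So $G$ contains all elementary matrices, and $G=\mathrm{SL}_d(\R)$. $\square$

\head{Lemma 7.} {\it Let $\Omega$ be an open set of matrices and let $I\subset[0,\max f]$ be a non-empty open interval. If $\Omega\cap K_\Q$ contains a point with $F_T<\inf I$, then it contains a point with $F_T\in I$.}

\head{Proof.} The set $U=\{\Theta\in\Omega\cap K_\Q\mid F_T(\Theta)<\inf I\}$ is non-empty and admissible. By Lemma~6 there are $\sigma\in H$ and $\Theta\in U$ with
$$
\Phi(\sigma\Lambda_\Theta)\geqslant f(\sigma\Lambda_\Theta)>\inf I .
$$
Since $\dim A\geqslant2$, the group $A$ has a non-trivial one-parameter subgroup $\{a_\tau\}$ different from $\{g_t\}$. By Lemma 1(a), the function $\Phi(a_\tau\sigma\Lambda_\Theta)$ is continuous in $\tau$ and tends to $0$. So it takes a value in $I$. By Lemma 5 there are $\sigma'\in A_b\sigma_0$ and a terminal $\Theta'\in U$ with $\Phi(\sigma'\Lambda_{\Theta'})\in I$. It remains to apply Lemma 4. $\square$

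\medskip
We now build $\mathcal B_{k+1}$. Fix $B\in\mathcal B_k$. Call an entry free if it lies outside the row or column whose deletion gives $s(K)$. Consider the points of $K$ which agree with $\Theta_B$ in the non-free entries and in the first $l$ digits of each free entry. If $l$ is large, they all lie in the interior of $B$. By 1) and Lemma 1(b), they then also satisfy $F_{T_B}<c_k$.

For $l'>l$, choose the digits number $l+1,\dots,l'$ of the free entries in all allowed ways, and take the later digits minimal. This gives $b^{s(l'-l)}$ points of $K_\Q$ at mutual distances at least $b^{-l'}$. Put $\rho=b^{-l'}/2$. Take $l'$ so large that $\rho<1/k$ and $b^{s(l'-l)}\geqslant\rho^{-s+1/k}$. Surround each of these points by an open ball $\Omega\subset B$ of radius less than $\rho/2$.

By Lemma 7, the admissible set $\{\Theta\in\Omega\cap K_\Q\mid F_{T_B}(\Theta)\in I_k\}$ is non-empty. By Lemma 2 it contains a point $\Theta'$ with $P_k(\Theta')\ne0$. By Lemma 1(b) there is $T'>T_B+1$ such that
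$$
F_{T'}(\Theta')<\min\Bigl(c_k,\ c_{k+1},\ \frac1{k+1}\Bigr).
$$
Then the maximum of $f(g_t\Lambda_{\Theta'})$ over $[T_B,T']$ equals $F_{T_B}(\Theta')$, so it lies in $I_k$. Let $B'\subset\Omega$ be a small closed ball with centre $\Theta'$, and put $T_{B'}=T'$.

The family $\mathcal B_{k+1}$ consists of all these balls $B'$. If their radii are small enough, properties 1)--3) hold by continuity. Property 4) holds by the choice of $\rho$. This completes the induction.

\medskip
Put
$$
\mathcal K=\bigcap_{k\geqslant1}\ \bigcup_{B\in\mathcal B_k}B .
$$
This set is compact, and by 4) it meets every ball of the construction. It lies in $K\cap V$, since the centres belong to $K$ and the radii tend to zero.

Let $\Theta\in\mathcal K$. Take $T_k=T_B$, where $B$ is the ball of $\mathcal B_k$ containing $\Theta$. Properties 1) and 2) are the required relations. By 3) the entries of $\Theta$ are algebraically independent.

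Finally, an open set that meets $\mathcal K$ contains a ball of $\mathcal B_k$ for every large $k$. By 4), its intersection with $\mathcal K$ has upper box dimension at least $s$. If $\mathcal K$ is covered by countably many closed sets, then by Baire's theorem one of them contains such an intersection. Packing dimension is the infimum, over these covers, of the supremum of the upper box dimensions of their members \cite[Chapter 3]{Fa}. So the packing dimension of $\mathcal K$ is at least $s$. Theorem 3 is proved. $\square$

\end{document}
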